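# Nonlinear closure theorems for Thorin's class and the self-decomposability of stable powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove three closure theorems for generalized gamma convolutions (GGCs). First, every quadratic polynomial with nonnegative coefficients in independent GGCs is a GGC. Second, Thorin's class on the real line is closed under multiplication by an independent GGC, which solves a problem of Bondesson. Third, the map $x\mapsto xe^{w(x)}$ preserves GGCs whenever $w'$ is a Stieltjes function. We also determine all self-decomposable powers of a positive stable variable, answering a question of Bosch and Simon, and all its negative powers that are GGCs.

## 1. Introduction

Throughout, $\gamma_1,\gamma_2,\dots$ are independent gamma variables with unit rate and arbitrary shapes $a_j>0$. The class GGC is the weak closure of the laws of finite sums $\sum c_j\gamma_j$ with $c_j>0$. Allowing $c_j\in\mathbb R$ gives Thorin's class $\mathcal T(\mathbb R)$. These laws are self-decomposable (SD), hence infinitely divisible (ID).

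### Closure theorems

The best previous results I know are the following.

- Bondesson [2] proved that the product of two independent GGCs is a GGC.
- He asked [2, Section 9] whether $\mathcal T(\mathbb R)$ is closed under multiplication by independent GGCs. Kloster [9] recently proved this for the smaller class of multipliers with a hyperbolically completely monotone (HCM) density.
- Bondesson conjectured that $X^q$ is a GGC whenever $X$ is a GGC and $q\ge1$. Proofs were announced in 2026 by Sjödin [15] and by Wang and Yin [17].
- Privault and Yang [11] treated a gamma variable $X$. They showed that $aX+bX^q$ is ID for $a,b\ge0$ and $1\le q\le2$, and is a GGC for $q=2$.

**Theorem 1.** *Let $X_1,\dots,X_n$ be independent GGCs, and let $T$ be a polynomial of degree at most two with nonnegative coefficients. Then $T(X_1,\dots,X_n)$ is a GGC.*

Bondesson's product theorem is the case $T=x_1x_2$. Theorem 1 allows the terms to share variables in any pattern, as in $X_1X_2+X_2X_3+X_3X_1$. It fails in degree three (Section 3).

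**Theorem 2.** *If $X\in\mathcal T(\mathbb R)$ and $W\in\mathrm{GGC}$ are independent, then $XW\in\mathcal T(\mathbb R)$.*

**Theorem 3.** *Let $w\in C^1(0,\infty)$, and give $xe^{w(x)}$ the value $0$ at $x=0$.*

*(a) If $w'$ is a Stieltjes function, then $Xe^{w(X)}$ is a GGC for every GGC $X$.*

*(b) Conversely, suppose $0\le w'(x)\le C(x^C+x^{-C})$ for some $C$. If $Xe^{tw(X)}$ is a GGC for all $t\in(0,1]$ and for gamma variables $X$ of all shapes and rates, then $w'$ is a Stieltjes function.*

The choice $w=(q-1)\log x$ gives Bondesson's power conjecture; we do not assume the results of [15, 17]. Part (a) also shows that the following are GGCs whenever $X$ is:

- $aX+bX^q$, for $a,b\ge0$ and $1\le q\le2$;
- $X/\varphi(X)$, where $\varphi$ is the Laplace transform of any GGC;
- $\prod_i(X+b_i)$, for $b_i\ge0$ (apply the theorem to $X+\min b_i$).

### Powers of stable variables

Let $0<\alpha<1$ and $\mathbb Ee^{-\lambda Z_\alpha}=e^{-\lambda^\alpha}$. Bosch and Simon [4, p. 631] asked whether all positive powers of $Z_\alpha$ are SD. Wang [16] proved that they are all ID. They are GGCs if $p\ge\alpha/2$ or if $1/\alpha$ is an integer ([5] and [16, Theorem 1.1(2)]). Self-decomposability in the other cases was left open in [16].

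For $p<0$, Jedidi and Simon [8] proved that $Z_\alpha^p$ is ID if and only if $p\le-\alpha/(1-\alpha)$, and that it is then SD if $\alpha\le1/2$. They conjectured that all these ID powers are GGCs, and proved it for $\alpha\le1/4$, $p\le-4\alpha$. It also holds for $\alpha\le1/2$, $p\le-1$ [5] and for $1/3\le\alpha\le1/2$ [6]. Fourati [7] showed that it can fail for $\alpha>1/2$. Self-decomposability for $\alpha>1/2$ was also left open in [16].

**Theorem 4.** *Let $0<\alpha<1$ and $p\ne0$.*

*(a) $Z_\alpha^p$ is SD if and only if either $p>0$, or $\alpha\le1/2$ and $p\le-\alpha/(1-\alpha)$.*

*(b) For $p<0$, $Z_\alpha^p$ is a GGC if and only if it is SD.*

*(c) There is $p_*(\alpha)\in[0,\alpha/2]$ such that, for $p>0$, $Z_\alpha^p$ is a GGC if and only if $p\ge p_*(\alpha)$. Moreover, $p_*(\alpha)=0$ if and only if $1/\alpha$ is an integer.*

I do not determine the value of $p_*(\alpha)$ when it is positive.

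## 2. Standard facts

We use the following facts from [1, Chapters 3, 6, 7] and [14, Chapters 2, 6, 7, 12]. Write $\mathbb H$ for the open upper half-plane.

**(F1)** The cone $\mathcal S$ of Stieltjes functions consists of the finite functions
$$S(\lambda)=d+\int_{[0,\infty)}\frac{U(db)}{\lambda+b},\qquad \lambda>0,$$
with $d\ge0$ and $U$ a positive measure. Each set $\{S\in\mathcal S:S(1)\le C\}$ is compact for locally uniform convergence. On such a set, this convergence is equivalent to convergence at the positive rationals.

**(F2)** A function $f\ge0$ on $(0,\infty)$ is a *complete Bernstein function* (CBF) if $f(\lambda)/\lambda\in\mathcal S$. Equivalently, $f$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$ with $\operatorname{Im}f\ge0$ on $\mathbb H$. By Löwner's theorem, this is also equivalent to $f$ being operator monotone. CBFs are closed under composition and finite pointwise limits.

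**(F3)** A law on $[0,\infty)$ with Laplace transform $\varphi$ is a GGC if and only if $-\varphi'/\varphi\in\mathcal S$. This holds if and only if $\varphi$ is HCM, meaning that $\varphi(rv)\varphi(r/v)$ is completely monotone (CM) in $v+1/v$ for every $r>0$ [1, Theorem 6.1.1].

**(F4)** A law belongs to $\mathcal T(\mathbb R)$ if and only if its characteristic function has the form
$$f(u)=\exp\Big\{i\beta u-\tfrac12\sigma^2u^2-\int_{\mathbb R\setminus\{0\}}\Big(\log\big(1-\tfrac{iu}b\big)+\frac{iub}{1+b^2}\Big)U(db)\Big\},$$
where $\beta,\sigma\in\mathbb R$, $U\ge0$ and $\int\log(1+b^{-2})\,U(db)<\infty$. Its Lévy density on $(0,\infty)$ is then $k(x)/x$ with $k$ CM.

## 3. Quadratic polynomials: proof of Theorem 1

The proof rests on one integral identity. Identities of this type occur in the work of Sabot, Tarrès and Zeng on reinforced processes [12, 13]. We give a direct proof.

**Lemma 5.** *Let $p,q,P,Q,u>0$ and $a=\sqrt{pq}$. Then*
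$$\int_0^\infty \exp\Big(-\frac{px^2}2-Px-\frac{Qu}x-\frac{qu^2}{2x^2}\Big)\frac{dx}x
=\int_a^\infty\exp\Big(-u\beta-\frac{\beta PQ+\frac12(pQ^2+qP^2)}{\beta^2-a^2}\Big)\frac{d\beta}{\sqrt{\beta^2-a^2}}.$$

*Proof.* Passing to the variables $\sqrt p\,x$, $au$, $P/\sqrt p$, $Q/\sqrt q$ and $\beta/a$ reduces the claim to $p=q=1$. With $\beta=1+2\sigma^2$, the right side becomes
$$2\int_0^\infty\exp\Big(-u-2u\sigma^2-\frac{(P+Q)^2}{8\sigma^2}+\frac{(P-Q)^2}{8(1+\sigma^2)}\Big)\frac{d\sigma}{\sqrt{1+\sigma^2}}.$$
Insert the Gaussian integral
$$\frac1{\sqrt{1+\sigma^2}}\exp\frac{(P-Q)^2}{8(1+\sigma^2)}=\sqrt{\frac2\pi}\int_{\mathbb R}e^{-2(1+\sigma^2)y^2-(P-Q)y}\,dy.$$
Integrate in $\sigma$ using $\int_0^\infty e^{-A\sigma^2-B/\sigma^2}d\sigma=\frac12\sqrt{\pi/A}\,e^{-2\sqrt{AB}}$. The result is
$$\int_{\mathbb R}\exp\Big(-u-2y^2-(P-Q)y-(P+Q)\sqrt{u+y^2}\Big)\frac{dy}{\sqrt{u+y^2}}.$$
The substitution $y=(x-u/x)/2$ turns this into the left side. ∎

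Call a pair $(T,B)$ *admissible* if both of the following hold.

- $T(x)$ is a quadratic polynomial on $\mathbb R^n$ with nonnegative coefficients, and each $x_j^2$ has a positive coefficient.
- $B(x,y)=B(y,x)$ is affine in each of $x,y\in\mathbb R^n$, has nonnegative coefficients, and each monomial $x_j$ has a positive coefficient.

**Lemma 6.** *Let $(T,B)$ be admissible and $u_1,\dots,u_n>0$. Put $y_j=u_j/x_j$. Then*
$$I(v)=\int_{(0,\infty)^n}\exp\big(-vT(x)-v^{-1}T(y)-B(x,y)\big)\prod_j\frac{dx_j}{x_j},\qquad v>0,$$
*is a positive mixture of the functions $e^{-c(v+1/v)}$, $c\ge0$.*

*Proof.* For $n=0$, $T$ and $B$ are constants and the claim is clear. For $n\ge1$, let $\hat x,\hat y$ denote the first $n-1$ coordinates, and write
$$T(x)=\tfrac a2x_n^2+x_n\ell(\hat x)+T_0(\hat x),$$
$$B(x,y)=\kappa x_ny_n+x_nm(\hat y)+y_nm(\hat x)+B_0(\hat x,\hat y).$$
Here $a>0$, and $\ell,m$ are affine with nonnegative coefficients and $m(0)>0$. Abbreviate their values at $\hat x$ by $\ell,m$, and their values at $\hat y$ by $\tilde\ell,\tilde m$.

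Integrate out $x_n$ by Lemma 5, with
$$p=av,\qquad q=a/v,\qquad P=v\ell+\tilde m,\qquad Q=\tilde\ell/v+m.$$
The lower limit $\sqrt{pq}=a$ does not depend on $v$. Expanding gives
$$\beta PQ+\tfrac12(pQ^2+qP^2)=vT_1(\hat x)+v^{-1}T_1(\hat y)+B_1(\hat x,\hat y),$$
where
$$T_1=\beta\ell m+\tfrac a2(\ell^2+m^2),\qquad B_1=\beta(\ell\tilde\ell+m\tilde m)+a(\ell\tilde m+m\tilde\ell).$$
For each $\beta>a$, the pair
$$\Big(T_0+\frac{T_1}{\beta^2-a^2},\ B_0+\frac{B_1}{\beta^2-a^2}\Big)$$
is admissible in dimension $n-1$. By Tonelli's theorem, $I(v)$ is the mixture of the corresponding integrals with weight $e^{-(\kappa+\beta)u_n}(\beta^2-a^2)^{-1/2}d\beta$. Neither the pair nor the weight depends on $v$, so induction finishes the proof. ∎

*Proof of Theorem 1.* By weak closure we may assume that each $X_i$ is a finite sum $\sum c_j\gamma_j$ with $c_j>0$. Substituting these sums into $T$, we may assume $X_j=\gamma_j$. Adding $\varepsilon\sum x_j^2$ and letting $\varepsilon\to0$, we may also assume that all squares have positive coefficients.

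Let $\varphi$ be the Laplace transform of $T(X)$. Write $\varphi(rv)\varphi(r/v)$ as an integral over $(x,y)$ and substitute $u_j=x_jy_j$. This gives
$$\varphi(rv)\varphi(r/v)=\int_{(0,\infty)^n}I_u(v)\prod_j\frac{u_j^{a_j-1}\,du_j}{\Gamma(a_j)^2},$$
where $I_u$ is the integral of Lemma 6 for the pair $\big(rT,\sum_j(x_j+y_j)\big)$. Hence $\varphi$ is HCM, and (F3) applies. ∎

**Degree two is sharp.** Let $X$ be standard exponential. The density of $X+X^3$ is $1-y-\frac52y^2+O(y^3)$ near $0$, so its Laplace transform is asymptotic to $1/\lambda$. If this law were a GGC, it would have no drift and total Thorin mass $1$. Its density would then be CM [1, Theorem 4.1.1]. But the density is not convex near $0$.

## 4. Products on the real line: proof of Theorem 2

By weak closure we may assume
$$X=\sum_i\varepsilon_i\tilde\gamma_i,\qquad W=\sum_{j=1}^nc_j\gamma_j.$$
Here the sums are finite and nonempty, $\varepsilon_i\in\mathbb R\setminus\{0\}$, $c_j>0$, and the $\tilde\gamma_i$ are further independent gamma variables with shapes $\tilde a_i$. Following Kloster [9], introduce the companion variables
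$$V=\sum_i\varepsilon_i^2\tilde\gamma_i,\qquad Y=\sum_jc_j^2\gamma_j.$$
Let $W'$ be an independent copy of $W$.

**Lemma 7.** *Let $\kappa>0$ and $D=1-\kappa Y$. Suppose $P,Q\in\mathbb C$ have nonnegative real parts and $PQ\in(0,\infty)$. Then*
$$\mathbb E\,e^{-PW-QW'-\kappa WW'}=\mathbb E\Big[\frac1D\exp\Big(-\frac{(P+Q)W+PQ\,Y+\kappa W^2}D\Big);\ D>0\Big].\tag{4.1}$$

*Proof.* First let $P,Q>0$. Integrating out $W'$ and writing $s=\sum c_jx_j$, the left side equals
$$\int_{(0,\infty)^n}e^{-Ps-\sum x_j}\prod_j\frac{g_j^{a_j}}{\Gamma(a_j)}\frac{dx_j}{x_j},\qquad g_j=\frac{x_j}{1+c_j(Q+\kappa s)}.$$
Put $z=\sum c_jg_j$ and $y=\sum c_j^2g_j$. Then $s=z+(Q+\kappa s)y$. So $x\mapsto g$ is a bijection onto $\{g\in(0,\infty)^n:\kappa y<1\}$, whose inverse is determined by
$$s=\frac{z+Qy}{1-\kappa y}.$$
In logarithmic coordinates, the Jacobian matrix of $x\mapsto g$ has entries
$$\delta_{jk}-\frac{\kappa c_jc_kx_k}{1+c_j(Q+\kappa s)}.$$
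This is a rank-one perturbation of the identity, with determinant $1-\kappa y$. Finally,
$$Ps+\sum x_j=\sum g_j+Qz+(P+\kappa z)s=\sum g_j+\frac{(P+Q)z+PQy+\kappa z^2}{1-\kappa y}.$$
Changing variables gives (4.1).

Now put $P=\rho v$ and $Q=\rho/v$ with $\rho>0$ fixed. The variable $D^{-1}e^{-\kappa W^2/D}$ is bounded on $\{D>0\}$, because $Y\le W\max c_j$ keeps $W$ away from $0$ when $D\le1/2$. Hence both sides of (4.1) are holomorphic for $\operatorname{Re}v>0$ and continuous for $\operatorname{Re}v\ge0$, $v\ne0$. The identity extends to all these $v$. ∎

**Step 1: continuation.** For $u>0$, the characteristic function of $XW$ is
$$f(u)=\mathbb E\prod_i(1-iu\varepsilon_iW)^{-\tilde a_i}.$$
If $\operatorname{Re}u>0$, then $1-iu\varepsilon_iW$ is nonreal and has modulus at least $\cos(\arg u)$. So $f$ extends holomorphically to the right half-plane. By dominated convergence, $f(u)\to1$ as $u\to0$ in any sector $|\arg u|\le\theta_0<\pi/2$.

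**Step 2: a positive representation.** For $u,u'>0$, multiply the two products factor by factor and apply the gamma Laplace transform. This gives
$$f(u)\overline{f(u')}=\mathbb E\exp\big(iX(uW-u'W')-uu'VWW'\big).$$
Take $u=rv$ and $u'=r/v$ with $r,v>0$. Conditionally on $(X,V)$, apply Lemma 7 with $P=-iXu$, $Q=iXu'$ and $\kappa=r^2V$. We obtain
$$f(rv)\overline{f(r/v)}=\int_{\mathbb R}e^{i(v-1/v)y}\,\mu_r(dy).\tag{4.2}$$
Here $D=1-r^2VY$, and $\mu_r$ is the image under $rXW/D$ of the positive measure
$$\mathbf 1_{\{D>0\}}\,D^{-1}\exp\big(-r^2(X^2Y+VW^2)/D\big)\,d\mathbb P.$$
Tonelli's theorem at $v=1$ shows that $\mu_r$ has finite mass $|f(r)|^2$. This justifies Fubini's theorem for the other values of $v$. Also $\mu_r\ne0$, since $\mathbb P(D>0)>0$.

The equation $\xi=v-1/v$ has a holomorphic solution $v(\xi)$ with $\operatorname{Re}v>0$ on the disc $|\xi|<2$. By Step 1, the Fourier transform of $\mu_r$ therefore extends holomorphically to this disc, as $f(rv)\overline{f(r/\bar v)}$.

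By the classical theorem on analytic characteristic functions, $\mu_r$ then has exponential moments of all orders less than $2$, and its Fourier integral represents this extension. Taking $v=e^{i\theta}$ gives
$$|f(re^{i\theta})|^2=\int_{\mathbb R}e^{-2y\sin\theta}\mu_r(dy),\qquad|\theta|<\pi/2.$$
Thus $f$ has no zeros in the right half-plane, and $N=\log|f(re^{i\theta})|$ is a convex function of $\sin\theta$.

**Step 3: convexity gives a sign.** Put $h=-f'/f$ and $\zeta=re^{i\theta}$. Since $\zeta(1-i\tan\theta)=r/\cos\theta$, the convexity says
$$0\le N_{\theta\theta}+\tan\theta\,N_\theta=\operatorname{Re}\big(\zeta^2h'(\zeta)\big)+\frac r{\cos\theta}\operatorname{Re}h(\zeta).$$
Write $1/\zeta=x+iy$, so that $x=\cos\theta/r$. The inequality becomes
$$\frac{\partial}{\partial x}\Big[\frac1x\operatorname{Re}h\Big(\frac1{x+iy}\Big)\Big]\le0.$$
By Step 1 and Cauchy's estimate, $\zeta h(\zeta)\to0$ as $\zeta\to0$ in $|\arg\zeta|\le\pi/4$. So the bracket tends to $0$ as $x\to\infty$ with $y$ fixed. Being nonincreasing, it is nonnegative. Hence $\operatorname{Re}h\ge0$ on the right half-plane.

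**Step 4: conclusion.** The Herglotz representation gives
$$h(u)=-i\beta+\sigma^2u+\int_{\mathbb R}\Big(\frac1{u+ib}+\frac{ib}{1+b^2}\Big)U(db)$$
with $U\ge0$. Integrating real parts over $[\epsilon,1]$ yields
$$\frac12\int\log\frac{1+b^2}{\epsilon^2+b^2}\,U(db)\le\log\frac{|f(\epsilon)|}{|f(1)|}.$$
Letting $\epsilon\downarrow0$ shows that $U(\{0\})=0$ and $\int\log(1+b^{-2})U(db)<\infty$. Integrating $h$ from $0$ to $u$ now gives the representation (F4). ∎

## 5. Nonlinear maps: proof of Theorem 3

Wang and Yin [17] treat powers by evolving the Thorin measure and identifying the result through a transport equation. We borrow this plan. In place of their explicit generator, we use a tangency inequality and an invariance argument of Nagumo type.

### 5.1 The flow

Every Stieltjes function is a locally uniform limit of finite sums $\sum c_i/(x+b_i)$ with $b_i,c_i>0$. By weak closure, it suffices to prove (a) for
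$$w(x)=c_0+\sum_{i=1}^kc_i\log(x+b_i),\qquad c_0\in\mathbb R.$$
For $0\le t\le1$, the map $T_t(x)=xe^{tw(x)}$ is a diffeomorphism of $[0,\infty)$. Let $g_t$ be its inverse, and put $v_t(y)=y\,w(g_t(y))$. These functions are jointly smooth, and
$$\partial_tg_t+v_tg_t'=0,\qquad |v_t(y)|\le C(1+y^2).\tag{5.1}$$

**Lemma 8.** *The function $g_t$ is a CBF. For $y\in\mathbb H$, the point $x=g_t(y)$ lies in $\mathbb H$ and satisfies $\log x+tw(x)=\log y$, with principal logarithms. Moreover, there is a positive measure $\rho_t$ such that*
$$v_t(y)=w(0)y+\int_{(0,\infty)}y\log(1+y/c)\,\rho_t(dc).\tag{5.2}$$

*Proof.* Let $\Phi(x)=\log x+tw(x)$. Since $\operatorname{Im}\Phi'<0$ on the convex set $\mathbb H$, the map $\Phi$ is injective there.

Let $\Sigma=\{0<\operatorname{Im}z<\pi\}$. As $x\in\mathbb H$ tends to a point of $\mathbb R\cup\{\infty\}$, $\Phi(x)$ leaves every compact subset of $\Sigma$. Indeed, $\operatorname{Im}\Phi\to0$ at positive points, $\liminf\operatorname{Im}\Phi\ge\pi$ at negative points, and $|\operatorname{Re}\Phi|\to\infty$ at $0$ and $\infty$.

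So the nonempty open set $\Phi(\mathbb H)\cap\Sigma$ is closed in $\Sigma$, and hence equals $\Sigma$. The function $\Phi^{-1}(\log y)$ maps $\mathbb H$ into $\mathbb H$. It continues $g_t$, because $\Phi'>0$ on $(0,\infty)$. This proves the first two assertions.

With $x=g_t(y)$, we have
$$y\,(w\circ g_t)'(y)=\frac{xw'(x)}{1+t\,xw'(x)}.$$
This is a composition of CBFs, so $(w\circ g_t)'\in\mathcal S$. The function $w\circ g_t$ is finite at $0$ and grows at most logarithmically. Its derivative therefore has no constant term and no atom at $0$ in (F1). Integration gives (5.2). ∎

### 5.2 A vector field on the Stieltjes cone

For $S\in\mathcal S$, the function $\exp(-\int_1^\lambda S)$ is CM. It is thus the Laplace transform of a possibly infinite measure $\mu_S$ on $[0,\infty)$. Let $\langle\cdot\rangle_{S,\lambda}$ denote expectation under the probability measure proportional to $e^{-\lambda x}\mu_S(dx)$. Define
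$$\mathcal V_t(S)(\lambda)=\partial_\lambda\big[\lambda\langle v_t\rangle_{S,\lambda}\big]=\langle v_t\rangle-\lambda\langle xv_t\rangle+\lambda\langle x\rangle\langle v_t\rangle.$$
This is jointly continuous in $(t,S,\lambda)$. Indeed, convergence of $(S,\lambda)$ implies weak convergence of the tilted laws with a uniformly bounded exponential moment, and $v_t$ grows polynomially.

**Lemma 9 (tangency).** *Let $\ell(f)=\sum_k\eta_kf(\lambda_k)$ be a finite real combination of evaluations at points of $(0,\infty)$, and suppose $\ell\ge0$ on $\mathcal S$. If $S\in\mathcal S$ and $\ell(S)=0$, then $\ell(\mathcal V_t(S))\ge0$.*

*Proof.* Assume $\ell\ne0$. The rational function $R(b)=\sum_k\eta_k/(\lambda_k+b)$ is nonzero and is nonnegative on $[0,\infty)$. Since $\ell(S)=0$, we must have
$$S(\lambda)=d+\sum_{j=1}^n\frac{a_j}{\lambda+b_j},$$
where $0\le b_1<\dots<b_n$ are zeros of $R$, and $d\,\ell(1)=0$. If $b_j>0$, then also $R'(b_j)=0$. Hence $\ell$ annihilates
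$$d,\qquad \frac1{\lambda+b_j},\qquad\frac{b_j}{(\lambda+b_j)^2}.\tag{5.3}$$

Comparing Laplace transforms shows that the tilted law at $\lambda$ is the law of
$$x(\lambda)=d+\sum_j\frac{\gamma_j}{\lambda+b_j}.$$
So it suffices to show $\ell\big(\partial_\lambda[\lambda v_t(x(\lambda))]\big)\ge0$ for fixed values $\gamma_j>0$. By (5.2), we need only treat $v(x)=\pm x$ and $v(x)=x\log(x+c)$ with $c>0$.

Put
$$A(\lambda)=(\lambda x(\lambda))'=d+\sum_j\frac{\gamma_jb_j}{(\lambda+b_j)^2}.$$
Then $\ell(A)=0$ by (5.3), which settles $v=\pm x$.

The function $x(\lambda)$ decreases between its poles. Therefore
$$x(\lambda)+c=(d+c)\prod_j\frac{\lambda+z_j}{\lambda+b_j},\qquad b_1<z_1<b_2<\dots<b_n<z_n.$$
It follows that
$$\partial_\lambda\big[\lambda x\log(x+c)\big]=A\log(d+c)+\sum_j\int_{b_j}^{z_j}\frac{A(\lambda)}{\lambda+u}\,du+\lambda x\sum_j\Big(\frac1{\lambda+z_j}-\frac1{\lambda+b_j}\Big).$$

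Expand in partial fractions, modulo the span of (5.3). For $u\in(b_j,z_j)$, the function $A(\lambda)/(\lambda+u)$ reduces to $A(-u)/(\lambda+u)$. The last term vanishes at infinity and has residue $cz_j$ at its simple pole $-z_j$. Its pole at $-b_j$ has order at most two, and at most one if $b_j=0$. Hence
$$\ell\big(\partial_\lambda[\lambda x\log(x+c)]\big)=\sum_j\int_{b_j}^{z_j}A(-u)R(u)\,du+c\sum_jz_jR(z_j)\ge0.\qquad∎$$

**Lemma 10 (invariance).** *Given $t_0\in[0,1)$ and $S_{t_0}\in\mathcal S$, there are $\delta>0$ and a continuous curve $S_t\in\mathcal S$, $t_0\le t\le t_0+\delta$, such that*
$$S_t(\lambda)=S_{t_0}(\lambda)+\int_{t_0}^t\mathcal V_s(S_s)(\lambda)\,ds,\qquad\lambda>0.\tag{5.4}$$

*Proof.* Let $K=\{S\in\mathcal S:S(1)\le S_{t_0}(1)+1\}$, which is compact. Put
$$M_\lambda=1+\max_{[0,1]\times K}|\mathcal V_t(S)(\lambda)|,\qquad\delta=\min(1/M_1,\,1-t_0).$$
Fix $\epsilon\in(0,1)$ and a finite set $\Lambda\ni1$ of positive rationals.

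By Lemma 9 and the separation theorem in $\mathbb R^\Lambda$, the restriction of $\mathcal V_t(S)$ to $\Lambda$ lies in the closure of the convex cone $(\mathcal S-\mathbb R_+S)|_\Lambda$. So for each $(t,S)\in[0,1]\times K$ there are $\tilde S\in\mathcal S$ and $C\ge0$ with
$$\max_\Lambda|\tilde S-CS-\mathcal V_t(S)|<\epsilon.$$
The same pair $(\tilde S,C)$ works on a neighbourhood of $(t,S)$. By compactness, finitely many pairs suffice.

Choose a step $h=\delta/N<\epsilon$, with $N$ an integer, such that $hC\le1$ for all these pairs. At each grid time, use a pair that works at $(t,S_t)$ to define
$$S_{t+h}=(1-hC)S_t+h\tilde S\in\mathcal S,$$
and interpolate linearly. At $\lambda\in\Lambda$, the slope in $t$ is at most $M_\lambda$ in absolute value. In particular, the curve stays in $K$ up to time $t_0+\delta$.

Now let $\epsilon\to0$ and let $\Lambda$ increase to all positive rationals. By Arzelà–Ascoli and a diagonal argument, a subsequence converges uniformly to a continuous curve in $K$. Continuity of $\mathcal V$ gives (5.4) for rational $\lambda$, and then for all $\lambda>0$. ∎

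### 5.3 Proof of Theorem 3(a)

The set of $t\in[0,1]$ for which $T_t(X)$ is a GGC is closed and contains $0$. It suffices to show that if it contains $t_0<1$, then it contains some interval $[t_0,t_0+\delta]$.

Let $\varphi$ be the Laplace transform of $T_{t_0}(X)$, and apply Lemma 10 to $S_{t_0}=-\varphi'/\varphi$. Define
$$\nu_t=\varphi(1)\exp\Big(-\int_{t_0}^t\langle v_s\rangle_{S_s,1}\,ds\Big)\mu_{S_t}.$$
Then $\nu_{t_0}$ is the law of $T_{t_0}(X)$. Integrating (5.4) in $\lambda$ shows that
$$\partial_t\log\nu_t(e^{-\lambda x})=-\lambda\langle v_t\rangle_{S_t,\lambda}.$$
Hence, for $f(x)=e^{-\lambda x}$,
$$\nu_t(f)=\nu_{t_0}(f)+\int_{t_0}^t\nu_s(v_sf')\,ds.\tag{5.5}$$

Any $f\in C_c^1[0,\infty)$ can be written as $e^{-x}F(e^{-x})$ with $F\in C^1[0,1]$. Approximating $F$ by polynomials in the $C^1$ norm approximates both $f$ and $f'$ within $o(1)e^{-x}$. So (5.5) holds for all such $f$.

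For such $f$, the function $(s,t)\mapsto\nu_t(f\circ g_s)$ therefore has continuous partial derivatives. By (5.1),
$$\frac d{dt}\nu_t(f\circ g_t)=\nu_t\big(f'(g_t)\,(\partial_tg_t+v_tg_t')\big)=0.$$
Thus the image of $\nu_t$ under $g_t$ is always the law of $X$. In other words, $\nu_t$ is the law of $T_t(X)$. Since $S_t\in\mathcal S$, this law is a GGC by (F3). ∎

### 5.4 Proof of Theorem 3(b)

For large $a$, put
$$L_t(\lambda)=\int_0^\infty x^{a-1}\exp\big(-\lambda xe^{tw(x)}\big)\,dx.$$
Letting the rate of a gamma variable of shape $a$ tend to $0$ shows that $-\lambda L_t'/L_t$ is a CBF. At $t=0$ it is the constant $a$. Its right derivative at $t=0$ is therefore a pointwise limit of operator monotone functions, and so is operator monotone.

The hypotheses on $w$ allow differentiation under the integral. The derivative is
$$-\lambda^{-1}\mathbb E\big[\gamma^2w'(\gamma/\lambda)\big],$$
where $\gamma$ has shape $a$. Substitute $\lambda=a/x$, which reverses the operator order. Then
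$$x\mapsto\mathbb E\big[(\gamma/a)^2\,x\,w'(x\gamma/a)\big]$$
is operator monotone. As $a\to\infty$, it converges to $xw'(x)\ge0$. So $xw'(x)$ is a CBF by (F2), that is, $w'\in\mathcal S$. ∎

## 6. Stable powers: proof of Theorem 4

Let $M=Z_\alpha^{-\alpha}$, a Mittag-Leffler variable. Its moments are
$$m(\sigma)=\mathbb EM^\sigma=\frac{\Gamma(1+\sigma)}{\Gamma(1+\alpha\sigma)},\qquad\sigma>-1.$$
The integral formula for the trigamma function gives
$$(\log m)''(\sigma)=\int_0^\infty e^{-\sigma x}x\,k(x)\,dx,\qquad k(x)=\frac1{e^x-1}-\frac1{e^{x/\alpha}-1}.\tag{6.1}$$

### 6.1 All positive powers are SD

For $p\ge\alpha/2$, $Z_\alpha^p$ is a GGC [5, 16]. So we may assume $t:=p/\alpha<1$. We represent $Z_\alpha^p=M^{-t}$ as an exponential functional of a Lévy process without positive jumps. This route was used by Patie [10] for $p=\alpha$, and by Bosch and Simon [4] for Fréchet laws.

**Lemma 11.** *Let $F(\sigma)=m(\sigma+t)/m(\sigma)$. Then $(\sigma F(\sigma))''$ is CM on $(-1,\infty)$.*

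*Proof.* Put $z=1+\sigma$, and let $\mathcal L$ denote the Laplace transform evaluated at $z$. By (6.1), $F'/F=\mathcal L[H]$, where
$$H(x)=e^x(1-e^{-tx})k(x)=Q_{t,1}(x)\,Q_{1/\alpha-1,\,1/\alpha}(x),\qquad Q_{a,b}(x)=\frac{1-e^{-ax}}{1-e^{-bx}}.$$
For $0<a\le b$, we have $0<Q_{a,b}\le1$ and
$$(\log Q_{a,b})'=\frac a{e^{ax}-1}-\frac b{e^{bx}-1}\ge0,$$
$$(\log Q_{a,b})''=\frac{b^2}{4\sinh^2(bx/2)}-\frac{a^2}{4\sinh^2(ax/2)}\le0.$$
Also $(\log Q_{a,b})'(0)=(b-a)/2$. Thus $H$ is increasing and log-concave, with $H'/H\le(1-t)/2+1/2\le1$. Consequently
$$0<H\le1,\qquad H'\ge0,\qquad H''\le (H')^2/H\le H'.\tag{6.2}$$

Put $J=z\mathcal L[H]$ and $G=F/z$. By (6.2), the functions
$$J=H(0)+\mathcal L[H'],\qquad -\frac{G'}G=\frac{1-J}z=\mathcal L[1-H]$$
are CM. Hence $G$ is CM too. Since $F'=GJ$, differentiation gives
$$(\sigma F)''=G\Big[J^2+J\,\frac{1-J}z+J+(z-1)J'\Big].$$
We have $J'=-\mathcal L[xH']$, and integration by parts gives $zJ'=-\mathcal L[H'+xH'']$. So
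$$J+(z-1)J'=H(0)+\mathcal L\big[x(H'-H'')\big],$$
which is CM by (6.2). Sums and products of CM functions are CM, and the lemma follows. ∎

Let $\Psi(s)=sF(ts)$. By Lemma 11, $\Psi''$ is the Laplace transform of a finite measure $\eta$ on $[0,\infty)$. Therefore
$$\Psi(s)=F(0)s+\tfrac12\eta(\{0\})s^2+\int_{(0,\infty)}(e^{-sx}-1+sx)\,x^{-2}\,\eta(dx).$$
So $\Psi(s)=\log\mathbb Ee^{s\xi_1}$ for a Lévy process $\xi$ with no positive jumps and mean $F(0)>0$.

Let $I=\int_0^\infty e^{-\xi_u}du$. For such a process, Bertoin and Yor [3, Proposition 2] proved that $1/I$ is determined by its moments, which are
$$\mathbb EI^{-n}=\Psi'(0)\,\frac{\Psi(1)\cdots\Psi(n-1)}{(n-1)!}.$$
Here this equals $\prod_{j=0}^{n-1}F(jt)=m(nt)$. Hence $I\overset d=M^{-t}=Z_\alpha^p$.

For $y>0$, the first passage time $\tau$ of $\xi$ above $y$ is finite, and $\xi_\tau=y$. The strong Markov property gives
$$I=\int_0^\tau e^{-\xi_u}du+e^{-y}I',$$
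where $I'\overset d=I$ is independent of the first term. Thus $Z_\alpha^p$ is SD.

### 6.2 Negative powers for $\alpha\le1/2$

Put $c=\alpha/(1-\alpha)\le1$ and $r=1+c$. Then $Z_\alpha^{-c}=M^r$ has moments $n!\binom{rn}n$. Let $\varphi$ be its Laplace transform, and let $x=x(\lambda)\ge0$ solve $x(1+x)^c=\lambda$. By Lagrange inversion,
$$\varphi(\lambda)=\sum_{n\ge0}\binom{rn}n(-\lambda)^n=\frac1{1+rx}$$
for small $\lambda>0$. The outer equality holds for all $\lambda>0$ by analyticity. With $\zeta=x/(1+x)$, we get
$$-\frac{\lambda\varphi'(\lambda)}{\varphi(\lambda)}=\frac{rx(1+x)}{(1+rx)^2}=\frac r{\zeta^{-1}+2c+c^2\zeta}.\tag{6.3}$$

By Lemma 8, $x(\lambda)$ extends to $\lambda\in\mathbb H$, with $x\in\mathbb H$ and $\arg x+c\arg(1+x)<\pi$. In particular $\zeta\in\mathbb H$.

Let $\theta=\arg(1+x)$ and $\omega=\pi-\arg x$. Then $c\theta<\omega<\pi-\theta$. By concavity of the sine on $[0,\pi]$,
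$$\sin\omega\ge\min(\sin c\theta,\sin\theta)\ge c\sin\theta.$$
Since $|x|\sin\omega=\operatorname{Im}x=|1+x|\sin\theta$, this gives $|\zeta|\le1/c$. Hence
$$\operatorname{Im}(\zeta^{-1}+c^2\zeta)=(c^2-|\zeta|^{-2})\operatorname{Im}\zeta\le0.$$
So (6.3) is a CBF, and $Z_\alpha^{-c}$ is a GGC. By Theorem 3, $Z_\alpha^p$ is a GGC for every $p\le-c$. For $-c<p<0$ it is not ID [8].

### 6.3 Negative powers for $\alpha>1/2$

The density of $M$ is the entire function
$$\sum_{n\ge0}\frac{(-x)^n}{n!\,\Gamma(1-\alpha-\alpha n)}.$$
For $1/2<\alpha<1$, its first two coefficients $1/\Gamma(1-\alpha)$ and $-1/\Gamma(1-2\alpha)$ are both positive.

Let $p<0$ and $\beta=\alpha/|p|$, and let $\varphi$ be the Laplace transform of $Z_\alpha^p=M^{1/\beta}$. By Watson's lemma, there are $A,B>0$ such that, as $\lambda\to\infty$,
$$\varphi=A\lambda^{-\beta}+B\lambda^{-2\beta}+O(\lambda^{-3\beta}),\qquad-\lambda\varphi'=\beta A\lambda^{-\beta}+2\beta B\lambda^{-2\beta}+O(\lambda^{-3\beta}).$$
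Thus $-\lambda\varphi'/\varphi$ tends to $\beta$ strictly from above.

An SD law on $[0,\infty)$ has a drift $d\ge0$ and a Lévy density $k_0(x)/x$ with $k_0$ nonincreasing. For such a law,
$$-\lambda\varphi'/\varphi=d\lambda+\int_0^\infty e^{-y}k_0(y/\lambda)\,dy$$
is nondecreasing in $\lambda$. Hence $Z_\alpha^p$ is not SD. This completes the proof of (a) and (b).

### 6.4 The threshold for positive powers

The set of $p>0$ for which $Z_\alpha^p$ is a GGC is closed in $(0,\infty)$ and contains $\alpha/2$. By Theorem 3, it contains $[p,\infty)$ whenever it contains $p$. Let $p_*(\alpha)$ be its infimum. If $1/\alpha$ is an integer, then $p_*(\alpha)=0$ by [16, Theorem 1.1(2)].

Conversely, suppose $p_*(\alpha)=0$. Then
$$\alpha\log Z_\alpha=\lim_{p\downarrow0}\alpha(Z_\alpha^p-1)/p$$
belongs to $\mathcal T(\mathbb R)$. By (6.1), its Lévy density is $k(x)/x$, so $k$ is CM by (F4). But $k$ is the Laplace transform of the signed measure $\sum_{n\ge1}(\delta_n-\delta_{n/\alpha})$. This measure is nonnegative only if $1/\alpha$ is an integer. This proves (c). ∎
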